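\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.} {\itshape #2}\par\medskip}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\err}{err}

\title{A PTAS Dichotomy for Max-Cut on Induced-Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Max-Cut has a polynomial-time approximation scheme (PTAS) on planar graphs and, by recent work of Ahmadzadeh and Alimi and of DeHaan and Lee, on interval graphs. It has none on chordal graphs unless $\mathrm P=\mathrm{NP}$. All three classes are closed under induced minors, that is, under deleting vertices and contracting edges. We determine exactly which classes with this closure property admit a PTAS. Let $D_k$ be a clique on $k$ vertices together with one vertex of degree two for each pair of its vertices. We give a deterministic PTAS for Max-Cut, Max-Bisection, and Max-2-CSP over a fixed alphabet on all graphs that exclude a fixed $D_k$ as an induced minor. One algorithm thus covers interval graphs, AT-free graphs, and all proper minor-closed classes.

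The algorithm rests on a separator theorem that applies to sparse and dense graphs alike. Either the neighborhoods of a few typical vertices, with a few further vertices, destroy every dominant block, or there is a balanced separator nearly as cheap as in a planar graph. In both cases the cost can be charged to squared degrees, so the total loss does not grow with the depth of the recursion.

Conversely, an induced-minor-closed class that contains every $D_k$ has no PTAS for Max-Cut, unless SAT has randomized algorithms running in time $2^{n^\theta}$ for every $\theta>0$. For Boolean Max-2-CSP, the assumption $\mathrm P\ne\mathrm{NP}$ suffices. The Max-Cut reduction also applies to circle graphs, which classifies the classes closed under vertex-minors as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

Max-Cut asks for a partition of the vertices of a graph $G$ into two sides with as many edges between the sides as possible. We denote the optimum by $\mc(G)$. Max-Bisection requires in addition that the sizes of the sides differ by at most one. On general graphs, Goemans and Williamson~\cite{gw} achieve the ratio $0.878\ldots$ for Max-Cut. This ratio is optimal under the Unique Games Conjecture~\cite{kkmo}, and a recent preprint shows that improving it is NP-hard~\cite{openai}. It is therefore natural to ask which structural restrictions allow a \emph{polynomial-time approximation scheme} (PTAS), meaning a polynomial-time $(1-\eps)$-approximation for every fixed $\eps>0$.

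Answers have been found one family at a time. There are schemes for planar graphs and all proper minor-closed classes~\cite{baker,dhk}, and for dense graphs~\cite{akk,fk}. On interval graphs the problem is NP-hard~\cite{abmr}. For this class, Ahmadzadeh and Alimi~\cite{aa} recently gave an efficient scheme, and DeHaan and Lee~\cite{dl} independently gave a randomized PTAS for Max-2-CSP. On chordal graphs, a PTAS would imply $\mathrm P=\mathrm{NP}$~\cite{aa}. On split graphs, Ahn, DeHaan, Kim, and Lee~\cite{adkl} exclude one under the Small Set Expansion Hypothesis.

Minor-closed classes, interval graphs, chordal graphs, and split graphs are all closed under \emph{induced minors}: deleting a vertex or contracting an edge never leaves the class. This paper decides the existence of a PTAS for every such class, and shows that the answer depends on a single family of obstructions.

\subsection{Results}\label{sec:results}

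For $k\ge2$, the graph $D_k$ consists of a clique $\{c_1,\dots,c_k\}$ and, for each pair $i<j$, a further vertex adjacent to exactly $c_i$ and $c_j$. An instance of Max-2-CSP assigns to each edge of a simple graph a payoff in $[0,1]$ that depends on the labels of its ends (Section~\ref{sec:prelims}). Our main result is that excluding one $D_k$ suffices for an approximation scheme.

\newcommand{\thmPtas}{For all integers $k,q\ge2$ and every $\eps\in(0,1)$ there is a deterministic polynomial-time algorithm with the following guarantee. Given a Max-2-CSP instance with $q$ labels whose graph has $m$ edges and no $D_k$ induced minor, it finds a labeling whose value is within $\eps m$ of the optimum. The same holds if the number of vertices with label $1$ is prescribed. In particular, Max-Cut and Max-Bisection have a PTAS on these graphs.}
\begin{theorem}\label{thm:ptas}\thmPtas\end{theorem}

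We prove Theorem~\ref{thm:ptas} in Section~\ref{sec:algorithm}. The algorithm needs no representation or decomposition of its input. A graph without a $K_k$ minor excludes $D_k$. AT-free graphs, which include interval graphs, exclude $D_3$, and every class of bounded asteroidal number excludes some $D_k$ (Section~\ref{sec:prelims}). We know of no earlier scheme for AT-free graphs. The exponent of our running time depends on $\eps$, so on interval graphs the algorithm of~\cite{aa} remains faster. We leave open whether Theorem~\ref{thm:ptas} holds with an exponent independent of $\eps$.

The algorithm uses a separator theorem. For vertex weights $w$ and a vertex set $A$, write
\[
w(A)=\sum_{v\in A}w(v)\qquad\text{and}\qquad\sigma(A)=\sum_{v\in A}w(v)^2 .
\]

\newcommand{\thmStructure}{For every $k\ge2$ there are $\gamma>0$ and $c$ with the following property. Let $G$ be an $n$-vertex graph with no $D_k$ induced minor and with integer weights satisfying $\max\{1,\deg(v)\}\le w(v)\le\gamma^2n$. Put $\sigma=\sigma(V(G))$. In polynomial time one can find disjoint vertex sets $X$ and $Z$ with $|Z|\le c$ such that one of the following holds.
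\begin{enumerate}[label=(\alph*)]
\item $w(X)\le c\sigma/n$, and every block $B$ of $G-X-Z$ has $|B|\le(1-\gamma)n$ or $\sigma(B)\le\sigma/2$.
\item $w(X)\le c\sigma/n+c\sqrt\sigma$, and every block $B$ of $G-X-Z$ has $\sigma(B)\le\sigma/2$.
\end{enumerate}}
\begin{theorem}\label{thm:structure}\thmStructure\end{theorem}

The proof is in Section~\ref{sec:structure}. To read the two bounds, take $w$ to be the degree. Then $\sqrt\sigma$ is the order of the edge separators of planar graphs~\cite{gm}, and $\sigma/n$ is the order of the cost of cutting a long chain of equal cliques in the middle.

Our third result shows that no other induced-minor-closed class has a scheme. Call a graph \emph{2-split} if its vertices can be partitioned into a clique and an independent set of vertices of degree at most two. We use the assumption under which Khot~\cite{khot} ruled out a PTAS for Min-Bisection:
\begin{equation}\label{eq:hyp}
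\text{SAT}\notin\mathrm{BPTIME}\bigl(2^{n^\theta}\bigr)\quad\text{for some }\theta>0. \tag{H}
\end{equation}
The recent refutations of the Exponential Time Hypothesis do not save a fixed power of $n$ in the exponent~\cite{sh}, so they do not contradict~\eqref{eq:hyp}.

\newcommand{\thmHardness}{Assuming \eqref{eq:hyp}, Max-Cut has no PTAS on 2-split graphs and no PTAS on circle graphs. Assuming $\mathrm P\ne\mathrm{NP}$, Boolean Max-2-CSP has no PTAS on 2-split graphs.}
\begin{theorem}\label{thm:hardness}\thmHardness\end{theorem}

We prove it in Section~\ref{sec:hardness}. For split graphs, it replaces the Small Set Expansion Hypothesis in~\cite{adkl} by an assumption on the worst-case complexity of SAT. The classification follows.

\begin{theorem}\label{thm:dichotomy}
Assume \eqref{eq:hyp}, and let $\mathcal C$ be a class of graphs.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal C$ is closed under induced minors, then Max-Cut has a PTAS on $\mathcal C$ if and only if $D_k\notin\mathcal C$ for some $k$. The same holds for Max-Bisection. It also holds for Boolean Max-2-CSP, for which $\mathrm P\ne\mathrm{NP}$ suffices.
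\item If $\mathcal C$ is closed under vertex-minors, then Max-Cut has a PTAS on $\mathcal C$ if and only if $\mathcal C$ has bounded rank-width.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Class & Earlier work & This paper\\
\midrule
$K_k$-minor-free & PTAS~\cite{dhk} & PTAS (excludes $D_k$)\\
interval & efficient PTAS~\cite{aa} & PTAS (excludes $D_3$)\\
AT-free & & PTAS (excludes $D_3$)\\
$D_k$-induced-minor-free & & PTAS\\
split & no PTAS under Small Set Expansion~\cite{adkl} & no PTAS under \eqref{eq:hyp}\\
circle & & no PTAS under \eqref{eq:hyp}\\
chordal & no PTAS unless $\mathrm P=\mathrm{NP}$~\cite{aa} & contains every $D_k$\\
\bottomrule
\end{tabular}
\caption{Approximation schemes for unweighted Max-Cut.}
\end{table}

\subsection{Why known approaches do not suffice}

\emph{Bounded width.} The schemes for minor-free graphs and for interval graphs delete $\eps m$ edges to reach bounded treewidth, clique-width, or rank-width~\cite{dhk,aa,dl}. They obtain this from the structure of minor-free graphs or from an interval representation. We have no such description. Our graphs may contain large grids, and also two cliques joined by an arbitrary bipartite graph.

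\emph{Separators.} Korhonen and Lokshtanov~\cite{kl} show that graphs excluding a fixed induced minor have balanced separators with $O(\sqrt m)$ vertices. Bonnet and Chang~\cite{bc} derive a quasi-polynomial scheme for Max Weight Independent Set. For Max-Cut, such a separator may meet most of the edges. Split graphs have these separators too, so the particular shape of $D_k$ has to be used.

\emph{Density.} Sampling and weak regularity~\cite{akk,fk} handle the edges between two sets $V_1,V_2$ up to an error of $\eps|V_1||V_2|$. This is affordable only for vertices whose degree is comparable to the size of the current subgraph, and we use it only for them.

\subsection{Further related work}

The recursion follows Lipton and Tarjan~\cite{lt}, with the squared degrees of Gazit and Miller~\cite{gm} as one of two measures of size. That a vertex should pay with its degree at its own scale is also the principle behind the rounding in~\cite{aa}. Solving the two sides of a cut separately, with unary rewards that represent the other side, comes from~\cite{dl}. Lemma~\ref{lem:minor} adapts the argument of Alon, Seymour, and Thomas~\cite{ast}. Lemma~\ref{lem:increment} uses extremal cuts in the manner of important separators~\cite{marx}, and the matroid in Lemma~\ref{lem:roots} is a variant of the matroid of a tangle~\cite{gmx}. The route from constraint hypergraphs to bisection is due to Feige~\cite{feige} and Khot~\cite{khot}. Vertices of degree two that pull their neighbors to one side appear in the reductions of Bodlaender and Jansen~\cite{bj}.

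\subsection{Organization}

Section~\ref{sec:overview} describes the ideas, and Section~\ref{sec:prelims} collects definitions and cited tools. Sections~\ref{sec:structure} and~\ref{sec:algorithm} prove the separator theorem and the approximation scheme. The reductions in Section~\ref{sec:hardness} can be read on their own. That section ends with the proof of Theorem~\ref{thm:dichotomy}.

\section{Technical overview}\label{sec:overview}

\subsection{Paying for cuts with degrees}

Let $w(v)$ be the degree of $v$ in the input graph. We split the graph recursively, and each step reduces either the number $n$ of vertices of a piece or its measure $\sigma$ by a constant factor. The depth is logarithmic, so we can afford a constant number of guesses per step. We cannot afford to lose a constant fraction of the edges per step.

Fix a small constant $\delta$. Vertices with $w(v)\ge\delta n$ are split off by the method for dense graphs. For the others, a cost of $\sigma/n$ amounts to charging $v$ the fraction $w(v)/n$ of its degree. If $n$ shrinks geometrically between charges, these fractions sum to $O(\delta)$. In the same way, a cost of $\sqrt\sigma$ charges $v$ the fraction $w(v)/\sqrt\sigma$. These fractions sum to $O(\delta)$ if $\sigma$ shrinks geometrically and we spare the few vertices with $w(v)\ge\delta\sqrt\sigma$. Theorem~\ref{thm:structure} pairs each cost with the kind of progress that pays for it.

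\subsection{Finding the obstruction}

The closed neighborhood of an average vertex has weight at most $2\sigma/n$. Deleting a constant number of typical neighborhoods is therefore within the budget. Suppose that no such deletion, even with a few extra vertices, destroys the dominant block. Then a random vertex lies in that block, and so has two disjoint connections to the bulk of the graph that avoid the neighborhoods of the other random vertices. Submodularity lets us make these connections disjoint for all the random vertices at once.

If the rest of the graph has no separator of weight $O(\sqrt\sigma)$, it contains a well-attached clique minor. Through this minor the connections can be joined in any pattern. The random vertices become the vertices of degree two in $D_k$. They have no unwanted adjacencies, because their other neighbors were deleted.

\subsection{Hardness}

In a 2-split graph, each vertex of degree two rewards placing its neighbors on the same side, and the clique rewards an even split. Max-Cut thus simulates Min-Bisection. In a circle graph the same effects come from short chords and from pairwise crossing diameters.

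\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple unless called multigraphs. For a vertex set $A$, $N[A]$ is its closed neighborhood and $N(A)=N[A]\setminus A$. The function $|N(A)|=|N[A]|-|A|$ is submodular. A \emph{block} is a maximal connected subgraph without a cut vertex. We identify induced subgraphs with their vertex sets.

\paragraph{Minors.} A graph $H$ is an induced minor of $G$ if and only if $G$ has disjoint connected sets, one for each vertex of $H$, such that two sets are joined by an edge exactly when the corresponding vertices are adjacent. A \emph{$K_h$-model} is a family of $h$ disjoint, connected, pairwise adjacent sets, its \emph{branch sets}.

An independent set is \emph{asteroidal} if, for each of its members $u$, the other members lie in one component of $G-N[u]$. The asteroidal number is the largest size of such a set, and a graph is \emph{AT-free} if this number is at most two. An asteroidal set of an induced minor lifts to one of $G$, by picking a vertex from each corresponding connected set. The three vertices of degree two in $D_3$ form an asteroidal set. So do the $t$ vertices of $D_{2t}$ that belong to a perfect matching of the clique. This justifies the examples in Section~\ref{sec:results}.

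\paragraph{Max-2-CSP.} An instance consists of a graph, a label set $[q]$, and a rational payoff function $f_{uv}\colon[q]^2\to[0,1]$ for each edge. The value of a labeling $x$ is $\sum_{uv}f_{uv}(x_u,x_v)$. When we speak of a PTAS for Max-2-CSP, the payoffs are $\{0,1\}$-valued and not identically zero, so the optimum is at least $m/q^2$. The optima of Max-Cut and Max-Bisection are at least $m/2$. In all three cases, additive error $\eps m$ for every $\eps$ gives a PTAS.

\paragraph{Two classical theorems.} We use the following results.

\begin{theorem}[Robertson and Seymour~{\cite[Section~5]{gmxiii}}]\label{thm:rs}
Let $R$ be a set of $t$ vertices of a graph $H$ that has a $K_{3t}$-model. Suppose that for every set $Z$ of fewer than $t$ vertices, every branch set disjoint from $Z$ is connected to a vertex of $R$ in $H-Z$. Then for every partition of $R$ into nonempty sets $R_1,\dots,R_k$ there are disjoint connected sets $T_1,\dots,T_k$ in $H$ with $T_i\cap R=R_i$.
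\end{theorem}

\begin{theorem}[Rado~\cite{rado}]\label{thm:rado}
A finite family of subsets of a matroid has a system of distinct representatives that is independent if and only if, for every $j$, the union of any $j$ members has rank at least $j$.
\end{theorem}

\section{The separator theorem}\label{sec:structure}

Throughout this section we set
\[
r=k(k-1),\qquad h=6r,\qquad\gamma=\frac1{20r^32^r},\qquad c=30r^2,
\]
and $G,w,n,\sigma$ are as in Theorem~\ref{thm:structure}. Note that $n\ge\gamma^{-2}$. A vertex set $A$ is \emph{heavy} if $\sigma(A)>\sigma/2$, so any two heavy sets intersect. A block is \emph{large} if it is heavy and has more than $(1-\gamma)n$ vertices.

\subsection{A cheap separator or an attached clique minor}

\begin{lemma}\label{lem:minor}
Given an induced subgraph $F$ of $G$, one can find in polynomial time either
\begin{enumerate}[label=(\roman*)]
\item a set $X$ with $w(X)\le2h^{3/2}\sqrt\sigma$ such that $F-X$ has no heavy component, or
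\item a $K_h$-model in $F$ such that, for every set $Z$ of at most $h$ vertices, every branch set disjoint from $Z$ lies in a heavy component of $F-Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt{h\sigma}$. If $F$ has no heavy component, return $X=\emptyset$. Otherwise we maintain a $K_j$-model $C_1,\dots,C_j$ with $0\le j\le h$ and a heavy component $T$ of $F-\bigcup_iC_i$, starting with $j=0$. Let $X_i$ be the set of vertices of $C_i$ with a neighbor in $T$. The invariant is that $w(X_i)\le\lambda$. We discard $C_i$ whenever $X_i$ becomes empty.

The set $T$ is a component of $F-\bigcup_iX_i$. Hence, if we ever meet a set $Y\subseteq T$ with $w(Y)\le h\lambda$ such that $T-Y$ has no heavy component, then $Y\cup\bigcup_iX_i$ satisfies (i) and we stop. Assume from now on that this does not happen.

Say that a set $Y\subseteq T$ with $w(Y)\le\lambda$ \emph{detaches} $C_i$ if the heavy component of $T-Y$ has no neighbor in $C_i$. Given such a set, let $A$ be the union of the components of $T-Y$ adjacent to $C_i$, and let $Y'$ be the set of vertices of $Y$ adjacent to $C_i\cup A$. Add $A\cup Y'$ to $C_i$, and replace $T$ by the heavy component of $T-(A\cup Y')$. The new $X_i$ is contained in $Y'$, so the invariant holds. The set $T$ shrinks, since it loses the neighbors of the old $C_i$.

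In each round we test two kinds of sets. The first kind are all $Y\subseteq T$ with $|Y|\le h$. They have $w(Y)\le\lambda$ by the Cauchy--Schwarz inequality. For the second kind, let $d_i(v)$ be the least weight of a path in $T$ from a neighbor of $C_i$ to $v$, counting both ends, and put
\[
Y_i(x)=\{v\in T: d_i(v)-w(v)\le x<d_i(v)\}.
\]
Since $\int w(Y_i(x))\,dx\le\sigma$, some $x\in[0,\lambda/h]$ has $w(Y_i(x))\le\sigma h/\lambda=\lambda$. We test this set $Y_i=Y_i(x)$. Induction along a path shows that every vertex in a component of $T-Y_i$ adjacent to $C_i$ has $d_i\le x\le\lambda/h$.

If a tested set detaches a branch set, we make the move above. Suppose that none does. If $j=h$, the model satisfies (ii), because $Z\cap T$ detaches no branch set. If $j<h$, pick $v$ in the heavy component of $T-\bigcup_iY_i$. It lies in the heavy component of each $T-Y_i$, so $d_i(v)\le\lambda/h$ for all $i$. Let $C_{j+1}$ consist of $v$ and $j$ paths attaining these distances. It is connected, adjacent to every $C_i$, and has weight at most $\lambda$. Add it to the model and replace $T$ by the heavy component of $T-C_{j+1}$.

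Each round takes polynomial time and shrinks $T$, so there are at most $n$ rounds.
\end{proof}

\subsection{A typical vertex adds two connections}

Let $L=\{u:w(N[u])\le4\sigma/n\}$. Since
\[
\sum_uw(N[u])=\sum_vw(v)(\deg(v)+1)\le2\sigma,
\]
we have $|L|\ge n/2$. For $I\subseteq L$ write $G_I=G-N[I]$. In this subsection and the next we assume:
\begin{equation}\label{eq:robust}
\text{$G_I-Z$ has a large block whenever $I\subseteq L$, $|I|\le2r$, and $|Z|\le4r$.}
\end{equation}
Every set called $I$ below is a subset of $L$ of size at most $2r$. In particular, $|N[I]|\le\gamma n$.

Call a set \emph{small} if it has at most $n/4$ vertices. For $A\subseteq V(G_I)$ we have
\begin{equation}\label{eq:gap}
|A|\le n/2\ \text{ and }\ |N_{G_I}(A)|\le4r\quad\Longrightarrow\quad|A|\le\gamma n.
\end{equation}
Indeed, the large block of $G_I-N_{G_I}(A)$ is connected and too big to lie in $A$, so it avoids $A$.

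For $J\subseteq V(G_I)$, let $\kappa(J\mid I)$ be the minimum of $2r$ and of all values $|N_{G_I}(A)|$ with $J\subseteq A\subseteq V(G_I)$ and $A$ small. If $J\not\subseteq V(G_I)$, put $\kappa(J\mid I)=0$. This number measures how well $J$ is connected to the bulk of $G_I$.

\begin{lemma}\label{lem:increment}
Let $J\subseteq V(G_I)$. All but at most $2r\gamma n$ vertices $u$ of $G$ lie in $G_I$ and satisfy
\[
\kappa(J\cup\{u\}\mid I)\ge\min\{2r,\ \kappa(J\mid I)+2\}.
\]
\end{lemma}

\begin{proof}
All sets and neighborhoods are taken in $G_I$. Let $\kappa=\kappa(J\mid I)$. If $\kappa=2r$, every vertex of $G_I$ qualifies. Otherwise let $A_0\supseteq J$ be an inclusion-maximal small set with $|N(A_0)|=\kappa$. Every small proper superset of $A_0$ has at least $\kappa+1$ neighbors.

For $z\in N(A_0)$, consider the small sets that contain $A_0\cup\{z\}$ and have exactly $\kappa+1$ neighbors. By submodularity and~\eqref{eq:gap}, this family is closed under union. So its union $A_z$ has at most $\gamma n$ vertices. Let $B$ be the large block of $G_I-N(A_0)$. At most $(\kappa+1)\gamma n\le2r\gamma n$ vertices of $G$ lie outside $B\setminus\bigcup_zA_z$. We show that every $u$ in this set qualifies.

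Suppose that a small set $A\supseteq J\cup\{u\}$ has $|N(A)|\le\kappa+1$. Since $|N(A\cap A_0)|\ge\kappa$, submodularity gives $|N(A\cup A_0)|\le\kappa+1$, and $A\cup A_0$ is small by~\eqref{eq:gap}. We may thus assume $A\supseteq A_0$. The set $A$ contains no $z\in N(A_0)$, as otherwise $u\in A_z$. Hence $N(A)$ consists of $N(A_0)$ and at most one more vertex. Since $B$ is a block, $B-N(A)$ is connected. It contains $u$, so it lies in $A$. This contradicts that $A$ is small.
\end{proof}

\subsection{Connectors and roots}

For $J\subseteq I$ and $u\in J$, let $P_u=N(u)\setminus N[I\setminus\{u\}]$ be the set of \emph{private neighbors} of $u$. For $S\subseteq J$ let $P_S=\bigcup_{u\in S}P_u$. We call $S$ \emph{clean} if
\begin{equation}\label{eq:clean}
V(G_{I\setminus S})=S\cup P_S\cup V(G_I).
\end{equation}

\begin{lemma}\label{lem:connectors}
There are a set $I$ and an independent set $J\subseteq I$ of size $r$ such that every nonempty $S\subseteq J$ has a clean subset $S'$ with $\kappa(S'\mid I\setminus S')\ge2|S|$.
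\end{lemma}

\begin{proof}
Draw $u_1,\dots,u_r$ independently and uniformly from $L$, and let $p$ be the probability that $\kappa(\{u_1\}\mid\{u_2,\dots,u_r\})<2r$.

\emph{Case 1: $p<1/r$.} In some outcome, $\kappa(\{u_i\}\mid\{u_j:j\ne i\})=2r$ for all $i$. These vertices are then distinct and pairwise nonadjacent. Take $I=J=\{u_1,\dots,u_r\}$. Every singleton is clean, and any singleton in $S$ serves as $S'$.

\emph{Case 2: $p\ge1/r$.} There is a set $I_0\subseteq L$ with $|I_0|<r$ such that $\kappa(\{u\}\mid I_0)<2r$ for at least $|L|/r$ vertices $u\in L$. Let $L'$ consist of those that lie in $G_{I_0}$. Then $|L'|\ge n/(2r)-\gamma n\ge n/(4r)$. Draw $u_1,\dots,u_r$ afresh, independently and uniformly from $L'$.

By~\eqref{eq:gap}, each $u\in L'$ lies in a set $A_u$ of at most $\gamma n$ vertices whose neighborhood $Y_u$ in $G_{I_0}$ has fewer than $2r$ vertices. If the closed neighborhoods of $u$ and $u'$ in $G_{I_0}$ intersect, then $u'\in A_u\cup N[Y_u]$. This set has at most $\gamma n+2r\cdot2\gamma^2n\le2\gamma n$ vertices. So the closed neighborhoods of the $u_i$ in $G_{I_0}$ are pairwise disjoint, except with probability at most $\binom r2\cdot8r\gamma\le4r^3\gamma$.

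Next fix $Q\subseteq[r]$. Reveal the $u_j$ with $j\notin Q$, and put $I_Q=I_0\cup\{u_j:j\notin Q\}$. Then reveal the other vertices one at a time and apply Lemma~\ref{lem:increment} to each. Except with probability at most $r\cdot8r^2\gamma$, we obtain
\[
\kappa(\{u_i:i\in Q\}\mid I_Q)\ge2|Q|.
\]
As $4r^3\gamma+2^r\cdot8r^3\gamma<1$, some outcome has disjoint neighborhoods and satisfies this inequality for all $Q$. Take $J=\{u_1,\dots,u_r\}$ and $I=I_0\cup J$. By the disjointness, $J$ is an independent set of size $r$ and each of its subsets is clean. So we may take $S'=S$.
\end{proof}

Fix $I$ and $J$ as in Lemma~\ref{lem:connectors}. We call the vertices of $J$ \emph{connectors}. The next lemma selects two neighbors of each connector, its \emph{roots}.

\begin{lemma}\label{lem:roots}
There is a set $R$ consisting of two vertices of $P_u$ for each $u\in J$ such that the graph $H=G[V(G_I)\cup R]$ has the following property. For every $Z\subseteq V(H)$ with $|Z|<2r$, some vertex of $R$ is connected in $H-Z$ to the large block of $G_I-Z$.
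\end{lemma}

\begin{proof}
Call $B\subseteq P_J\cup V(G_I)$ \emph{admissible} if $B\cap V(G_I)$ is small. Let $g(B)=|N(B)\cap V(G_I)|$. This function is submodular, since it equals $|N[B]\cap V(G_I)|-|B\cap V(G_I)|$. For $X\subseteq P_J$ define
\[
\rho(X)=\min\Bigl\{2r,\ \min_{B\text{ admissible}}\bigl(g(B)+|X\setminus B|\bigr)\Bigr\}.
\]

We claim that $\rho$ is the rank function of a matroid. It is integral and monotone, and $0\le\rho(X)\le|X|$. The submodular inequality for $X,X'$ follows from monotonicity if $\rho(X)$ or $\rho(X')$ equals $2r$. Otherwise let $B,B'$ attain the two minima. Then $g(B\cup B')\le4r$, so $B\cup B'$ is admissible by~\eqref{eq:gap}. So is $B\cap B'$. The inequality now follows from the submodularity of $g$ and from
\[
|(X\cup X')\setminus(B\cup B')|+|(X\cap X')\setminus(B\cap B')|\le|X\setminus B|+|X'\setminus B'|.
\]

Next, every clean set $S$ satisfies $\rho(P_S)\ge\kappa(S\mid I\setminus S)$. To see this, assume $\rho(P_S)<2r$, let $B$ attain the minimum, and put
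\[
A=S\cup(B\cap P_S)\cup(B\cap V(G_I)).
\]
By~\eqref{eq:clean}, each neighbor of $A$ in $G_{I\setminus S}$ lies in $P_S\setminus B$ or is counted by $g(B)$. So there are at most $\rho(P_S)$ of them. Moreover $|A|\le\gamma n+n/4$, so $A$ is small by~\eqref{eq:gap}, and the inequality follows.

Lemma~\ref{lem:connectors} now gives $\rho(P_S)\ge2|S|$ for all $S\subseteq J$. Apply Theorem~\ref{thm:rado} to the family that contains each $P_u$ twice. We obtain a set $R$ with two vertices from each $P_u$ and with $\rho(R)=2r$.

Finally, let $|Z|<2r$, and let $B$ be the set of vertices reachable from $R\setminus Z$ in $H-Z$. If $B$ avoided the large block of $G_I-Z$, it would be admissible. Then $\rho(R)\le g(B)+|R\setminus B|\le|Z\cap V(G_I)|+|Z\cap R|<2r$, a contradiction.
\end{proof}

\subsection{Proof of the structural theorem}

\restate{thm:structure}{\thmStructure}

\begin{proof}
Try all $I\subseteq L$ with $|I|\le2r$ and all $Z\subseteq V(G_I)$ with $|Z|\le4r$. If some $G_I-Z$ has no large block, then $X=N[I]$ and $Z$ satisfy (a), since $w(X)\le8r\sigma/n$.

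Otherwise \eqref{eq:robust} holds. Run Lemma~\ref{lem:minor} on every $G_I$. If some run returns a set $X'$, then $X=N[I]\cup X'$ and $Z=\emptyset$ satisfy (b), because $2h^{3/2}\le c$. It remains to show that some run does so.

Suppose not. Take $I,J,R,H$ from Lemmas~\ref{lem:connectors} and~\ref{lem:roots}, and consider the $K_{6r}$-model returned for $G_I$. Let $Z\subseteq V(H)$ with $|Z|<2r$. A branch set disjoint from $Z$ lies in the heavy component of $G_I-Z$, which contains the large block. By Lemma~\ref{lem:roots}, that branch set is connected to $R$ in $H-Z$. So Theorem~\ref{thm:rs} applies to $H$ and $R$ with $t=2r$.

There are $k(k-1)$ connectors. Assign two of them, $u_{ij}$ and $u'_{ij}$, to each pair $1\le i<j\le k$. For each of the two, put one root into $R_i$ and the other into $R_j$. Theorem~\ref{thm:rs} gives disjoint connected sets $T_i\supseteq R_i$ in $H$. Add $u'_{ij}$ to $T_i$ for all $i<j$. The sets stay connected and become pairwise adjacent. The only neighbors of $u_{ij}$ in $V(H)\cup J$ are its two roots, which lie in $T_i$ and $T_j$. Hence the sets $T_i$ and $\{u_{ij}\}$ form $D_k$ as an induced minor of $G$, a contradiction.
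\end{proof}

\section{The approximation scheme}\label{sec:algorithm}

Let the input graph $G$ have $n_0$ vertices and $m$ edges. Fix $\gamma$ and $c$ as in Section~\ref{sec:structure}. We may assume that $\eps$ is rational, and we set
\[
\delta=\frac{\eps\gamma^2}{24c}\qquad\text{and}\qquad w(v)=\deg_G(v).
\]
The weights always refer to the input graph, also when we work in a subgraph.

\subsection{Fields across a cut}

Let $V_1,V_2$ be disjoint nonempty vertex sets. The \emph{field} of a labeling $y$ of $V_2$ is the vector with entries $\sum_{v\in V_2\cap N(u)}f_{uv}(a,y_v)$, indexed by $(u,a)\in V_1\times[q]$. It records the payoff across the cut for each choice in $V_1$. The following lemma is a form of weak regularity~\cite{fk}. We include a short proof by row sampling, as in~\cite{fkv}.

\begin{lemma}\label{lem:net}
In polynomial time one can compute a list of vectors, of length bounded in terms of $q$ and $\delta$, such that every field is within $\ell_1$-distance $\delta^2|V_1||V_2|$ of a vector in the list.
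\end{lemma}

\begin{proof}
Let $M$ be the matrix with $\alpha=q|V_1|$ rows $(u,a)$ and $\beta=q|V_2|$ columns $(v,b)$, whose entry is $f_{uv}(a,b)$ if $uv$ is an edge and $0$ otherwise. Every field equals $Mz$ for some $z\in\{0,1\}^\beta$. Put $\eta=\delta^2/(2q^2)$ and $s=\lceil\eta^{-4}\rceil$.

If $M'$ consists of $s$ independent uniformly random rows of $M$, each entry of $\frac\alpha sM'^{\top}M'$ is an unbiased estimate of the corresponding entry of $M^\top M$, with variance at most $\alpha^2/s$. By exhaustive search we thus find $M'$ for which the two matrices differ by at most $\eta^2\alpha\beta$ in Frobenius norm. If $z,z'\in[0,1]^\beta$ and $\|M'(z-z')\|_\infty\le\eta\beta$, then
\[
\|M(z-z')\|_2^2\le\alpha\eta^2\beta^2+\eta^2\alpha\beta\|z-z'\|_2^2\le2\alpha\eta^2\beta^2.
\]
Hence $\|M(z-z')\|_1\le2\eta\alpha\beta=\delta^2|V_1||V_2|$.

Cover $[0,\beta]^s$ by $\lceil1/\eta\rceil^s$ cubes of side $\eta\beta$. For each cube, use linear programming to find $z'\in[0,1]^\beta$ with $M'z'$ in the cube. If there is one, put $Mz'$ on the list.
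\end{proof}

\subsection{The recursion}

To handle the prescribed number of vertices with label $1$, we solve a slightly more general problem. A \emph{piece} is a set $W$ of vertices that are not isolated in $G$. Each $v\in W$ comes with a \emph{table} $g_v\colon[q]\times\{0,\dots,n_0\}\to\mathbb Q\cup\{-\infty\}$. A \emph{solution} gives each $v\in W$ a label $x_v$ and a size $s_v$. Its total size is $\sum_vs_v$, and its value is
\[
\sum_{uv\in E(G[W])}f_{uv}(x_u,x_v)+\sum_{v\in W}g_v(x_v,s_v).
\]
For every total size in $\{0,\dots,n_0\}$, the procedure \textsc{Solve} returns a solution of that total size whose value is within $\err(W)$ of the best one. The bound $\err(W)$, defined by the steps below, does not depend on the tables. A piece with one vertex is solved exactly.

\paragraph{The dense step.} Let $|W|\ge2$. Call $v\in W$ a \emph{hub} if $w(v)\ge\delta|W|$. Let $V_1$ be a set of $\lfloor|W|/2\rfloor$ hubs if there are that many, and the set of all hubs otherwise. Put $V_2=W\setminus V_1$. We solve $V_1$ by \textsc{Solve}. We solve $V_2$ by \textsc{Solve} in the first case, and by the separator step below in the second. If $V_1$ is empty, only the separator step is performed.

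Otherwise compute the lists of Lemma~\ref{lem:net} in both directions. Solve each side once for each vector in its list, with that vector added to the tables. Combine every returned solution of $V_1$ with every returned solution of $V_2$, and keep the combination of highest true value for each total size.

To bound the loss, let $(x_1^*,x_2^*)$ be an optimal solution of a given total size. Choose a listed vector close to the field of $x_2^*$, and let $x_1$ be the solution returned for this vector and for the total size of $x_1^*$. Replacing $x_1^*$ by $x_1$ loses at most $2\delta^2|V_1||V_2|$ plus the error of that call. Now choose a listed vector close to the field of $x_1$, and replace $x_2^*$ in the same way. In addition to the errors on its two sides, the dense step therefore loses at most
\begin{equation}\label{eq:dense}
4\delta^2|V_1||W|.
\end{equation}

\paragraph{The separator step.} Write $U=V_2$, $n=|U|$, and $\sigma=\sigma(U)$. Here $n>|W|/2$ and $U$ contains no hub, so
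\begin{equation}\label{eq:nohub}
w(v)\le2\delta n\le\gamma^2n\qquad\text{for all }v\in U.
\end{equation}
Let $O=\{v\in U:w(v)\ge\delta\sqrt\sigma\}$, a set of at most $\delta^{-2}$ vertices. If $\sigma(O)\ge\sigma/2$, put $X=\emptyset$ and $Z=O$. Otherwise obtain $X$ and $Z$ by applying Theorem~\ref{thm:structure} to $G[U]$.

We ignore the edges at $X$, which loses at most $w(X)$. We try all labelings of $Z$. For each, the edges inside $Z$ contribute a constant, and the payoffs of the remaining edges at $Z$ are added to the tables of their other ends.

Root each component of $G[U]-X-Z$ at a vertex. For a block $B$ with at least two vertices, let $p(B)$ be its vertex closest to the root. The sets $B\setminus\{p(B)\}$ are disjoint, and they are the new pieces. Process the blocks from the leaves to the roots. For each label $a$ of $p(B)$, call \textsc{Solve} on $B\setminus\{p(B)\}$, with the payoffs of the edges to $p(B)$ added to the current tables. Let $t(a,s)$ be the value returned for total size $s$. Replace the table of $p(B)$ by
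\[
(a,s)\longmapsto\max_{0\le s'\le s}\bigl(g_{p(B)}(a,s')+t(a,s-s')\bigr).
\]
In the end only the roots and the vertices of $X\cup Z$ remain, and they no longer interact. We combine their tables exactly by the same convolution, and recover solutions by backtracking. Processing a block lowers the optimum for any total size by at most the error of its piece. So in addition to the errors on the new pieces, the separator step loses at most $w(X)$.

\begin{lemma}\label{lem:time}
\textsc{Solve} runs in polynomial time.
\end{lemma}

\begin{proof}
The pieces do not depend on the tables, and they form a tree in which the children of a piece are disjoint subsets of it. Every child $W'$ of $W$ has $|W'|\le(1-\gamma)|W|$ or $\sigma(W')\le\sigma(W)/2$. Since $1\le|W|\,\sigma(W)\le n_0^4$, the depth is $O(\gamma^{-1}\log n_0)$. One call on $W$ makes at most $K$ calls on each child, where $K$ depends only on $k,q,\eps$. The number of calls is therefore $n_0^{O(\gamma^{-1}\log K)}$.

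Each finite table entry is a sum of polynomially many input payoffs and entries of listed vectors, so it has polynomial length. Apart from its recursive calls, each call takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:error}
If $W$ is the set of all non-isolated vertices of $G$, then $\err(W)\le\eps m$.
\end{lemma}

\begin{proof}
The error is the sum, over the tree of pieces, of the terms~\eqref{eq:dense} and $w(X)$. We charge these terms to vertices. The pieces that contain a fixed vertex $v$ form a chain.

\emph{Dense steps.} Charge $4\delta^2|W|$ to each $v\in V_1$. At such a step $|W|\le w(v)/\delta$, and the next piece containing $v$ has at most $|W|/2$ vertices. These charges to $v$ sum to at most $8\delta w(v)$.

\emph{The term $c\sigma/n$.} This term occurs in both outcomes of Theorem~\ref{thm:structure}. Two blocks share at most one vertex, so at most one block has more than $(1-\gamma)n$ vertices. In either outcome such a block $B$ has $\sigma(B)\le\sigma/2$. We can therefore pay the term by charging $2c\,w(v)^2/n$ to each $v\in U$ that lies in no such block. Between two of these charges to $v$, the value of $n$ drops by a factor of at least $1-\gamma$. At the last one, $w(v)/n\le2\delta$ by~\eqref{eq:nohub}. These charges sum to at most $4c\delta w(v)/\gamma$.

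\emph{The term $c\sqrt\sigma$.} This term occurs only in outcome (b), and only if $\sigma(O)<\sigma/2$. We pay it by charging $2c\,w(v)^2/\sqrt\sigma$ to each $v\in U\setminus O$. Between two of these charges to $v$, the value of $\sigma$ is at least halved. At the last one, $w(v)/\sqrt\sigma\le\delta$. These charges sum to at most $2c\delta w(v)/(1-2^{-1/2})\le7c\delta w(v)$.

Altogether $v$ is charged at most $12c\delta w(v)/\gamma$. As $\sum_vw(v)=2m$, the error is at most $24c\delta m/\gamma\le\eps m$.
\end{proof}

\subsection{Proof of the main theorem}

\restate{thm:ptas}{\thmPtas}

\begin{proof}
Set $g_v(1,1)=0$ and $g_v(a,0)=0$ for $a\ne1$, and let all other entries be $-\infty$. A solution of finite value is then a labeling, and its total size is the number of vertices with label $1$. Run \textsc{Solve} on the non-isolated vertices, and add the isolated vertices by an exact convolution. By Lemmas~\ref{lem:time} and~\ref{lem:error}, we obtain in polynomial time a labeling within $\eps m$ of the optimum for every prescribed number of such vertices. If no number is prescribed, return the best of these labelings. The claim about Max-Cut and Max-Bisection follows because their optima are at least $m/2$.
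\end{proof}

\section{Hardness on split graphs and circle graphs}\label{sec:hardness}

\subsection{The source problem}

We use Khot's quasi-random PCP in the following form. The elements of $B$ are the positions of the proof, and the tuples are the queries of the verifier.

\begin{theorem}[Khot~\cite{khot}]\label{thm:khot}
For every $\theta>0$ there are an integer $d\ge2$ and a randomized algorithm that maps a formula of size $n$, in time $2^{O(n^\theta)}$, to a set $B$ of even size and a list of $d$-tuples over $B$ in which all elements occur equally often. With probability at least $2/3$ the following holds. If the formula is satisfiable, some set of $|B|/2$ elements contains at least a fraction $\frac32\cdot2^{-d}$ of the tuples. Otherwise every set of $|B|/2$ elements contains at most a fraction $\frac54\cdot2^{-d}$ of them.
\end{theorem}

Assume that the algorithm succeeded. By repeating tuples, we may assume that their number $T$ is divisible by $|B|$. Define a multigraph $J$ whose vertices are the elements of $B$, a vertex $t$, and a vertex $y_Q$ for each tuple $Q$. Join $y_Q$ to each of the $d$ entries of $Q$, and join it to $t$ by $d-1$ parallel edges. Then $J$ has $M=(2d-1)T$ edges. Put
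\[
\Lambda=8d\,2^d\qquad\text{and}\qquad b=T\Bigl(\frac d2-\frac32\cdot2^{-d}\Bigr).
\]
For $x\colon V(J)\to\{\pm1\}$, let $\cut_J(x)$ be the number of edges whose ends have different signs, and let $\zeta(x)$ be the average of $x$ on $B$.

\begin{lemma}\label{lem:bisection}
If the formula is satisfiable, some $x$ has $\zeta(x)=0$ and $\cut_J(x)\le b$. Otherwise every $x$ satisfies $\cut_J(x)+\Lambda M\zeta(x)^2\ge b+M/(2\Lambda)$.
\end{lemma}

\begin{proof}
By symmetry let $x_t=-1$. If $j$ entries of $Q$ are negative, the better sign for $y_Q$ cuts $\min\{d-1+j,\,d-j\}$ edges. This is $d-j$ for $j\ge1$ and $d-1$ for $j=0$. If $\zeta(x)=0$, the average of $j$ over the tuples is $d/2$. The best signs for the vertices $y_Q$ then cut $Td/2$ edges, minus one for each tuple whose entries are all positive. This proves the first claim. In the unsatisfiable case it shows that $\zeta(x)=0$ implies $\cut_J(x)\ge b+2^{-d}T/4\ge b+M/\Lambda$.

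Any $x$ can be balanced by changing $|\zeta||B|/2$ signs in $B$, and each vertex of $B$ has degree at most $M/|B|$. So $\cut_J(x)\ge b+M/\Lambda-M|\zeta|/2$ for all $x$. The second claim follows from $\Lambda\zeta^2-|\zeta|/2\ge-1/(16\Lambda)$.
\end{proof}

\subsection{The reduction}

Put $\ell=200\Lambda^2M$ and $\mu=50\Lambda\ell$, so that $\ell^2/4=\mu\Lambda M$. Obtain $J^+$ from $J$ by attaching $\ell/|B|$ new \emph{leaves} to each vertex of $B$. For $x\colon V(J^+)\to\{\pm1\}$ let
\[
\Psi(x)=\mu\cut_{J^+}(x)+\frac14\Bigl(\sum_{v\text{ leaf}}x_v\Bigr)^2,
\]
and let $\Psi^*$ be its minimum. Changing the sign of a leaf changes the second term by at most $\ell\le\mu$. So the minimum is attained when every leaf agrees with its neighbor, in which case $\Psi(x)=\mu(\cut_J(x)+\Lambda M\zeta(x)^2)$. By Lemma~\ref{lem:bisection},
\begin{equation}\label{eq:psi}
\Psi^*\le\mu b\ \text{ if the formula is satisfiable,}\qquad\Psi^*\ge\mu b+\frac{\ell^2}{8\Lambda^2}\ \text{ otherwise.}
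\end{equation}

\begin{lemma}\label{lem:targets}
In polynomial time one can construct a 2-split graph $G_1$, a circle graph $G_2$, and numbers $C_1,C_2$ such that $G_i$ has at most $204\Lambda\ell^2$ edges and
\[
C_i-\Psi^*\le\mc(G_i)\le C_i-\Psi^*+\frac{\ell^2}{50\Lambda^2}.
\]
\end{lemma}

\begin{proof}
In both graphs the leaves form a clique. Under signs $x$ it contributes $\ell^2/4-\frac14(\sum_{v\text{ leaf}}x_v)^2$ cut edges. In each graph we disregard at most $4M\ell=\ell^2/(50\Lambda^2)$ edges and compute the maximum cut of the rest exactly.

\emph{The 2-split graph.} Make $V(J^+)$ a clique. For each edge $uv$ of $J^+$, add $\mu$ vertices adjacent to exactly $u$ and $v$. When placed optimally, each contributes two cut edges if $x_u=x_v$ and one otherwise. Disregard the clique edges with an end in $V(J)$. There are at most $2M(\ell+2M)\le4M\ell$ of them. The rest has maximum cut $C_1-\Psi^*$, where $C_1=2\mu(M+\ell)+\ell^2/4$.

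\emph{The circle graph.} Choose disjoint short arcs, one for each vertex of $J$, inside one half of a circle. All chords have distinct endpoints. For each edge $uv$ of $J$ draw a chord, its \emph{wire}, between the arcs of $u$ and $v$. For each leaf at $v$ draw a diameter that starts in the arc of $v$. Any two diameters cross. Finally, for each $v\in V(J)$ draw $\mu$ nested chords whose endpoints lie just outside the two ends of the arc of $v$. These chords cross exactly the wires and diameters that have an endpoint in that arc.

Disregard the crossings of a wire with another wire or with a diameter. There are at most $M(M+\ell)\le4M\ell$ of them. The $\mu$ chords of $v$ are pairwise nonadjacent and have the same neighbors, so some maximum cut gives them a common sign, which we call $-x_v$. A leaf at $v$ then has $\mu$ cut edges to them if its sign is $x_v$, and none otherwise. An optimally placed wire for $uv$ has $2\mu$ cut edges if $x_u=x_v$, and $\mu$ otherwise. So the rest has maximum cut $C_2-\Psi^*$, where $C_2=\mu(2M+\ell)+\ell^2/4$.

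Each graph has at most $2\mu(M+\ell)+(\ell+2M)^2\le4\mu\ell+4\ell^2\le204\Lambda\ell^2$ edges.
\end{proof}

\subsection{Proofs of the hardness theorem and the classification}

\restate{thm:hardness}{\thmHardness}

\begin{proof}
By~\eqref{eq:psi} and Lemma~\ref{lem:targets}, $\mc(G_i)$ is at least $C_i-\mu b$ if the formula is satisfiable, and at most $C_i-\mu b-\ell^2/(10\Lambda^2)$ otherwise. A $(1-\eps)$-approximation with $\eps=1/(2100\Lambda^3)$ distinguishes the two cases. This $\eps$ depends only on $\theta$, and $G_i$ has size $2^{O(n^\theta)}$. A PTAS on either class would thus decide SAT in randomized time $2^{O(n^\theta)}$ for every $\theta>0$, contradicting~\eqref{eq:hyp}.

For Boolean Max-2-CSP, let $F$ be a graph with $s$ vertices and $e\ge1$ edges. Make $V(F)$ a clique whose constraints are always satisfied. For each edge $uv$ of $F$, add $s^2$ vertices, each required to agree with $u$ and to differ from $v$. A cut of size $z$ in $F$ extends optimally to a labeling of value $\binom s2+s^2(e+z)$. The optimum is at most $4s^2\mc(F)$, so a $(1-\eps)$-approximation yields a $(1-4\eps)$-approximate cut of $F$. Max-Cut on general graphs has no PTAS unless $\mathrm P=\mathrm{NP}$~\cite{almss}.
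\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(a) If $D_k\notin\mathcal C$, no graph in $\mathcal C$ has $D_k$ as an induced minor, and Theorem~\ref{thm:ptas} applies.

Otherwise $\mathcal C$ contains every 2-split graph. To obtain one whose clique has $s$ vertices, partition the clique of a large $D_k$ into $s+1$ large parts. Contract each of the first $s$ parts and delete the last. For each vertex of the independent set, keep one vertex of degree two whose neighbors lie in the appropriate parts, and delete the others. Theorem~\ref{thm:hardness} now applies. It extends to Max-Bisection, because adding $n$ isolated vertices to an $n$-vertex 2-split graph $G$ gives a 2-split graph whose maximum bisection is $\mc(G)$.

(b) By the grid theorem for vertex-minors~\cite{gkmw}, a class closed under vertex-minors has bounded rank-width or contains all circle graphs. In the first case Max-Cut is solvable exactly in polynomial time~\cite{os,wanke}. In the second case Theorem~\ref{thm:hardness} applies.
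\end{proof}

\section*{AI methodology}
This paper was written by an AI system, Claude. Its proofs have not been refereed or formally verified.

\end{document}
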